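# Dimensionless ratios at arbitrary coupling: sharp bounds and phase identification in attractive SU(w) Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a one-dimensional Fermi gas of tightly bound $r$-particle complexes, the Wilson ratio (WR) $R$ of compressibility to specific heat approaches $r^2$. It has therefore been proposed as a label for Tomonaga-Luttinger liquid (TLL) phases. Starting from the standard Bethe ansatz thermodynamics, we determine what it measures at arbitrary coupling and polarization, in all $2^w-1$ phases of the attractive SU($w$) gas. If the largest complex has size $\ell$, we prove the sharp bounds $\ell/Q\le R\le\ell^2$, where $Q$ is a second ratio formed from the same two responses and the density. The range of $R$ is exactly $(\ell,\ell^2)$ in a pure phase with $\ell\ge2$, and exactly $(0,\ell^2)$ in a mixed phase. Hence $R$ alone does not identify the phase. We then recover identification with margins independent of the coupling. The value $Q=1$ of the pure phases is separated by a gap from all mixed phases, different pure phases at equal coupling differ in $R$ by more than one, and a species-resolved ratio is either zero or bounded away from zero. We also prove a sharp determinant inequality for the matrix of WRs.

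## I. Introduction

A ratio of two response functions is often simpler than either of them, because the density of states cancels. The best-known case is the WR of susceptibility to specific heat [1]. In one dimension (1D) it has been measured in a spin ladder [2] and calculated for paired fermions [3]. Its compressibility analogue,

$$R=\frac{\pi^2k_B^2}{3}\,\frac{\kappa}{c_V/T},\qquad \kappa=\frac{\partial n}{\partial\mu},\tag{1}$$

has been used to measure the Luttinger parameter of a Bose gas [4].

Yu, Chen, Lin, Römer and Guan [5] expressed the WRs of the attractive SU($w$) Fermi gas through additivity rules and concluded that they identify the TLL phases uniquely. The quantitative basis is a strong-coupling expansion in the phases that contain one kind of complex, where $R\to r^2$. They note that mixed phases have no such plateau.

Additivity rules were subsequently obtained for the attractive and repulsive Hubbard models [6,7]. Exact expressions for susceptibilities in terms of the dressed charge matrix are long established [8], and have recently been applied to the repulsive gas [9]. These expressions contain solutions of coupled integral equations and do not by themselves say which values a WR can take. For the attractive gas those solutions have been studied by weak- and strong-binding theories [10] and numerically [11]. Even for the balanced two-component gas, monotonicity of the sound velocity in the coupling enters Ref. [12] as an assumption.

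In this paper we find the exact range of $R$ in every phase and give an identification rule valid at every coupling. Besides $R$ we use

$$Q=\frac{3\hbar}{\pi k_B^2}\,\frac{c_V}{T}\sqrt{\frac{n}{m\kappa}}.\tag{2}$$

That $Q=1$ in a single-mode Galilean liquid is a restatement of Haldane's relations [13]. The new statement about $Q$ is the converse, with a uniform gap.

The proofs, given in the Appendices, use three known devices: the tridiagonal form of the string kernel [14], passage to the complement of a Fermi sea to obtain positive kernels [15], and differentiation with respect to a Fermi rapidity [16]. Rigorous analyses of the corresponding equations for one species are in Ref. [17].

## II. Theory

### A. General considerations

We take $w$ hyperfine states and set $\hbar=2m=k_B=1$. The Hamiltonian is

$$\mathcal H=-\sum_i\partial_{x_i}^2+2c\sum_{i<j}\delta(x_i-x_j)-\mu N-\sum_{r=1}^{w-1}H_rN_r,\qquad c<0,$$

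where $N_r$ counts the $r$-complexes. Their densities $n_r$ add up to $n=\sum_r rn_r$, and the dimensionless coupling is $\gamma=c/n$. We rescale lengths so that $c=-2$. With $H_0=H_w=0$, the ordering of the hyperfine levels means that

$$\Delta_r=2H_r-H_{r-1}-H_{r+1}\ge0 .$$

We use two published inputs, the same as in Ref. [5], and do not rederive them from $\mathcal H$.

The first is the zero-temperature thermodynamic Bethe ansatz (TBA) [18]:

$$\epsilon_r=rk^2-h_r-\sum_sK_{rs}*(1_{I_s}\epsilon_s),\qquad \rho_r=\frac r{2\pi}-\sum_sK_{rs}*(1_{I_s}\rho_s).\tag{3}$$

Here $I_s=\{k:\epsilon_s(k)<0\}$, $n_r=\int_{I_r}\rho_r$, $h_r=r\mu+H_r+r(r^2-1)/3$, and

$$K_{rs}=\sum_{j=1}^{\min(r,s)}a_{r+s-2j},\qquad a_j(k)=\frac{j}{\pi(j^2+k^2)},\qquad a_0=0 .$$

A *phase* is labelled by a nonempty set $S\subset\{1,\dots,w\}$, with $\min\epsilon_r<0$ for $r\in S$ and $\min\epsilon_r>0$ otherwise. It is *pure* if $|S|=1$ and *mixed* otherwise. We write $\ell=\max S$. Appendices A and B show that $I_\alpha=(-B_\alpha,B_\alpha)$ for $\alpha\in S$, and that every $S$ and every $B\in(0,\infty)^S$ occur.

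The second input is the low-temperature specific heat [5,18],

$$c_V=\frac{\pi T}{3}V,\qquad V=\sum_{\alpha\in S}\frac1{v_\alpha},\qquad v_\alpha=\frac{\epsilon_\alpha'(B_\alpha)}{2\pi\rho_\alpha(B_\alpha)}.\tag{4}$$

All ratios below are formed from (4) and ground-state derivatives. They describe the limit $T\to0$ inside a phase.

Let $\chi_{rs}=\partial n_r/\partial h_s$, let $Z$ be the dressed charge matrix (Appendix B), and put $q_\alpha=2\pi\rho_\alpha(B_\alpha)$. The known exact additivity rules [8], rederived in Appendix B, are

$$\pi\chi_{rs}=\sum_\alpha\frac{Z_{r\alpha}Z_{s\alpha}}{v_\alpha},\qquad \pi\kappa=\sum_\alpha\frac{q_\alpha^2}{v_\alpha},\qquad 2\pi n=\sum_\alpha q_\alpha^2v_\alpha .\tag{5}$$

Let $\theta_\alpha=1/(v_\alpha V)$ be the share of mode $\alpha$ in the specific heat. Then

$$R=\sum_\alpha\theta_\alpha q_\alpha^2,\qquad Q^2=V^2\,\frac{\sum q_\alpha^2v_\alpha}{\sum q_\alpha^2/v_\alpha},\qquad (QR)^2=\sum_\alpha q_\alpha^2v_\alpha\sum_\beta\frac{q_\beta^2}{v_\beta}.\tag{6}$$

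We also define species-resolved ratios

$$R_{rs}=\frac{\pi^2}{3}\frac{\chi_{rs}}{c_V/T},\qquad \Pi_r=Q^2R\,R_{rr}=2\pi^2n\chi_{rr}.$$

The phase $S=\{1\}$ is an ideal gas, with $R=Q=\Pi_1=1$.

### B. The w-component quantum liquid

**Theorem 1 (range of the WR).** *Let $\ell\ge2$.*

*(a) At every point of the phase $S$,*

$$\frac{\ell}{Q}<R<\ell^2.\tag{7}$$

*(b) In the pure phase $\{\ell\}$, $R=R_\ell(\gamma)$ is a strictly increasing function of $|\gamma|$ that maps $(0,\infty)$ onto $(\ell,\ell^2)$.*

*(c) In every mixed phase, the set of values of $R$ is exactly $(0,\ell^2)$.*

By (b), neither bound in (7) can be improved. The lower bound is equivalent to $\kappa>\ell^2/(2\pi^2n)$. Thus, whatever the polarization, the gas is more compressible than a balanced ideal gas with the same density and the same number of populated states.

By (c), every value taken in a pure phase is also taken in a mixed phase. Unique identification by $R$ alone therefore fails. The next theorem replaces it.

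**Theorem 2 (identification at all couplings).**

*(a) $Q=1$ in every pure phase. In every mixed phase,*

$$Q\ge1+\frac1{4\ell^3},\tag{8}$$

*and $Q\ge9/8$ if $\ell=2$.*

*(b) At every coupling, $R_{r+1}(\gamma)>R_r(\gamma)+1$, where $R_1=1$. The constant $1$ is optimal.*

*(c) $\Pi_r=0$ if $r\notin S$, and $\Pi_r\ge1/(36\ell^5)$ if $r\in S$.*

So $n$, $\kappa$ and $c_V$ at a single state point decide whether the phase is pure. Together with $\gamma$ they decide which pure phase it is. The ratios $\Pi_r$ distinguish all $2^w-1$ phases.

The margins hold at arbitrarily weak coupling and for arbitrarily dilute minority species. The constants in (a) and (c) are not claimed to be optimal. The gap in (8) must, however, shrink as $\ell$ grows (Sec. III B).

### C. Products of the WRs

**Theorem 3.** *In every phase with $\ell\ge2$, one has $0<\det Z<1$ and*

$$\det\,(R_{rs})_{r,s\in S}<|S|^{-|S|}.\tag{9}$$

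*The constant is optimal in each phase.*

## III. Applications

### A. The Yang-Gaudin model

For $w=2$ there are three phases.

| Phase | $Q$ | Range of $R$ |
|---|---|---|
| fully polarized (F) | $1$ | $\{1\}$ |
| fully paired (P) | $1$ | $(2,4)$ |
| partially polarized (F+P) | $\ge9/8$ | $(0,4)$ |

The pair $(Q,R)$ identifies the phase even if the coupling is unknown. In phase P, Eq. (5) gives $v=2\pi n/R$. Theorem 1(b) therefore proves the monotonicity assumed in Ref. [12].

At either edge of F+P one velocity vanishes, so $R$ tends to $q_\alpha^2$ for that mode. At the edge adjoining F, Eq. (3) gives

$$R\to\Big(2-\frac2\pi\arctan\frac{2\pi}{|\gamma|}\Big)^2>1 .$$

At the edge adjoining P, Eq. (D1) gives $\lim R\le(1-\frac2\pi\arctan B_2)^2<1$. At every finite coupling, the WR therefore falls below its free-fermion value next to the paired phase.

The magnetic WR of Refs. [3,5] is $R^\chi=\frac{\pi^2}{3}(\partial n_1/\partial H_1)_n/(c_V/T)$. The change of variables $(\mu,H_1)\to(h_1,h_2)$ gives $\kappa\,(\partial n_1/\partial H_1)_n=4\det\chi$. Theorem 3 then yields the sharp inequality

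$$R^\chi R=4\theta_1\theta_2(\det Z)^2<1\tag{10}$$

throughout F+P. A large compressibility WR thus forces a small magnetic one. Combining (10) with (6) and (D2) also gives $R^\chi<4/(q_1^2+q_2^2)<2$.

### B. A w ≥ 3 quantum liquid

For $w=3$ the pure ranges $(2,4)$ and $(3,9)$ overlap, but Theorem 2(b) shows that the two curves never meet at equal $\gamma$. In any phase, (7) brackets the size of the largest complex by unresolved measurements:

$$\sqrt R\le\ell\le QR .$$

The strong-coupling expansion becomes a bound. With $\lambda_r=\sum_{j<r}1/j$, Appendix C gives

$$\sqrt{R_r(\gamma)}\ge r\Big(1-\frac{2\lambda_r}{r^2|\gamma|}\Big)\tag{11}$$

at every coupling, with equality up to $O(|\gamma|^{-3})$. Equation (14) of Ref. [5] has this form, but with $|\gamma|$ where we obtain $r^2|\gamma|/2$.

Finally, take $S=\{1,\ell\}$ at strong coupling, with $x=v_\ell/v_1$. Equation (6) gives

$$Q^2\to(1+x)^2\,\frac{\ell^2+1/x}{\ell^2+x}.$$

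At $x=1/\ell$ this is below $(1+1/\ell)^3$. No gap in $Q$ can therefore be independent of $\ell$.

## IV. Experimental realizations

The ratio $Q$ needs only the local density and the two responses already measured for $R$ in Ref. [4]. In a trap the compressibility follows from the density profile within the local density approximation [19].

For the spin-imbalanced gas of Ref. [20], the predictions are as follows. A polarized wing has $Q=R=1$. A paired wing has $Q=1$, with $R$ between $2$ and $4$ and rising toward the edge of the cloud. The partially polarized core has $Q\ge9/8$.

These statements require $T$ to be small compared with every $|\epsilon_r(0)|$. That window narrows at weak coupling and near phase boundaries.

## V. Conclusions

We have replaced the strong-coupling plateaus of Ref. [5] by the exact range of the WR in every phase of the attractive SU($w$) gas. One WR does not label the phases. Together with $Q$ and the $\Pi_r$ it does, with margins independent of coupling and polarization. The optimal constants in Theorem 2(a) and 2(c), and the optimal upper bound on $R^\chi$, remain open.

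## Appendix A: Thermodynamic Bethe ansatz and positivity

### 1. Dressing

Let the $I_r$ be bounded, symmetric, measurable sets. The dressing $f=g^{\rm dr}$ is the solution on $\mathbb R$ of

$$f_r+\sum_sK_{rs}*(1_{I_s}f_s)=g_r .\tag{A1}$$

Put $A=1+K$ and $t=e^{-|\omega|}$. In Fourier space $\hat A=LL^{\sf T}$, where $L_{rj}=t^{r-j}$ for $j\le r$ and $L_{rj}=0$ otherwise. The matrix $L^{-1}$ is bidiagonal with entries $1$ and $-t$. Hence $A\ge1/4$, and (A1) is uniquely solvable.

The first equation in (3) reads $\epsilon^++A\epsilon^-=rk^2-h_r$, with $\epsilon^+=\max(\epsilon,0)$ and $\epsilon^-=\min(\epsilon,0)$. Subtract two solutions and pair the result with the difference of their negative parts. Both resulting terms are nonnegative, and $A\ge1/4$. So the solution is unique, and therefore even.

We use three dressed functions:

$$\xi_r=(r)^{\rm dr}=2\pi\rho_r,\qquad e_r=(2rk)^{\rm dr},\qquad U_{r\alpha}(\cdot,k')=[K_{r\alpha}(\cdot-k')]^{\rm dr}.$$

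Differentiating (3) gives $\epsilon_r'=e_r$.

### 2. An equation with positive kernels

In this subsection $\ell\ge2$ may be any index such that $I_r$ is empty for $r>\ell$. Write $\phi_r=1_{I_r}f_r$ and $\psi_r=f_r-\phi_r$, so that $A\phi=g-\psi$. Components with index $0$ vanish.

From $\hat A_{rs}-t\hat A_{r-1,s}=t^{s-r}1_{s\ge r}$ we get

$$(1+t^2)\hat A_{rs}-t(\hat A_{r-1,s}+\hat A_{r+1,s})=\delta_{rs}.$$

Use the first identity for $r=\ell$, and the second, divided by $1+t^2$, for $r<\ell$. Equation (A1) becomes $f=Pf+J$, where

$$\begin{aligned}(Pf)_r&=b*\phi_r+\sigma*(\psi_{r-1}+\psi_{r+1}),&J_r&=g_r-\sigma*(g_{r-1}+g_{r+1})\quad(r<\ell),\\ (Pf)_\ell&=a_1*\psi_{\ell-1},&J_\ell&=g_\ell-a_1*g_{\ell-1}.\end{aligned}\tag{A2}$$

Here $\sigma(k)=1/[4\cosh(\pi k/2)]$ has transform $t/(1+t^2)$, and $b=a_1*\sigma$. The kernels $\sigma$, $b$ and $a_1$ are positive, even and decreasing in $|k|$. Their masses are $\frac12$, $\frac12$ and $1$.

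For odd functions we work on $k>0$ and replace each kernel $u$ by its *folded* version $u(k-k')-u(k+k')$. This lies between $0$ and $u(k-k')$. It acts absolutely convergently on functions of linear growth, and maps $k$ to $k\int u$.

**Lemma 1.** *If $D\ge0$ is integrable and $D\le PD$, then $D=0$. Consequently, if $f\ge Pf$ and the negative part of $f$ is integrable, then $f\ge0$. The same holds for the folded operator.*

*Proof.* Use the norm $\sum_r\nu_r\|D_r\|_1$, with $\nu_r=\sin(\pi r/2\ell)$ for $r<\ell$ and $\nu_\ell=\frac12$. Under $P$, weighted mass outside $I_r$ is multiplied by $\cos(\pi/2\ell)$. Weighted mass inside $I_r$ is multiplied by at most $\frac12$. So $\|P\|<1$, and folding only lowers the norm. For the second statement take $D=\max(-f,0)$. ∎

The source of $\xi$ is $J_r=\delta_{r\ell}$, and that of $e$ is $J_r=2k\,\delta_{r\ell}$. The source of $U_{\cdot\alpha}(\cdot,k')$, with all kernels evaluated at $k-k'$, is

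$$J_r=(\delta_{r-1,\alpha}+\delta_{r+1,\alpha})\,\sigma-\delta_{r\alpha}\,b\quad(r<\ell),\qquad J_\ell=\delta_{\ell-1,\alpha}\,a_1 .\tag{A3}$$

This is nonnegative when $\alpha=\ell$.

Lemma 1 applies, because $\xi_r-r$ and $e_r-2rk$ vanish at infinity and $U$ is integrable. Strict positivity then spreads from level to level through (A2), and upper bounds follow from (A1). For $r\le\ell$ and $k>0$,

$$0<\xi_r\le r,\quad \xi_\ell\ge1,\qquad 0<e_r(k)\le2rk,\quad e_\ell(k)\ge2k,\qquad U_{r\ell}>0 .\tag{A4}$$

Taking $\ell=w$ shows that every $\epsilon_r$ increases strictly with $|k|$. Each nonempty Fermi sea is therefore a single interval.

## Appendix B: Additivity rules and the determinant inequality

### 1. Dependence on the Fermi rapidities

Let $I_\alpha=(-B_\alpha,B_\alpha)$ for $\alpha\in S$, and write $\partial_\alpha=\partial/\partial B_\alpha$. Rescaling each interval to $(-1,1)$ shows that dressed functions are smooth in $B$, up to and including $B_\alpha=0$.

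For constant $g$, let $f=g^{\rm dr}$ and $F_\alpha=f_\alpha(B_\alpha)$. The dressed charge matrix is defined by $F_\alpha=\sum_{r\in S}g_rZ_{r\alpha}$. In particular $q_\alpha=\sum_r rZ_{r\alpha}$. Differentiating (A1) gives

$$\partial_\alpha f_r(k)=-[U_{r\alpha}(k,B_\alpha)+U_{r\alpha}(k,-B_\alpha)]F_\alpha,\tag{B1}$$

$$f_r'(k)=\sum_\beta[U_{r\beta}(k,B_\beta)-U_{r\beta}(k,-B_\beta)]F_\beta .\tag{B2}$$

The matrices $U^\pm_{\alpha\beta}=U_{\alpha\beta}(B_\alpha,\pm B_\beta)$ are symmetric, and

$$\partial_\alpha F_\beta=-(U^++U^-)_{\beta\alpha}F_\alpha+\delta_{\alpha\beta}\sum_\nu(U^+-U^-)_{\alpha\nu}F_\nu .$$

Every row of $Z$ solves this linear system, as does $q$. Liouville's formula and direct substitution give

$$\partial_\alpha\det Z=-2U^-_{\alpha\alpha}\det Z,\qquad \partial_\alpha\sum_\beta q_\beta^2=-4q_\alpha\sum_\beta U^-_{\beta\alpha}q_\beta .\tag{B3}$$

At $B=0$ we have $Z=1$, so $\det Z>0$ everywhere.

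### 2. Every S and B occurs

Given $B$, invertibility of $Z$ fixes $(h_\alpha)_{\alpha\in S}$ so that $\epsilon=(rk^2-h_r)^{\rm dr}$ satisfies $\epsilon_\alpha(B_\alpha)=0$. Then $\epsilon'=e$, so $\epsilon_\alpha$ is negative exactly on $I_\alpha$.

If $w\notin S$, choose $h_w<0$, which makes $\epsilon_w>0$. Fix the remaining $h_r$ by requiring $\Delta_r=0$.

Since $\int k^2\sigma=\frac12$, the rows $r<w$ of (A2), taken with top index $w$, read

$$\epsilon_r=-\tfrac12\Delta_r+b*\phi_r+\sigma*(\psi_{r-1}+\psi_{r+1}).$$

Let $y_r=\inf\psi_r$. It is nonnegative on $S\cup\{0,w\}$. For every other $r$ the equation gives $y_r>(y_{r-1}+y_{r+1})/2$. By concavity these $y_r$ are positive, so the corresponding species are gapped.

For $r\in S$ with $r<w$, evaluating at $k=0$ gives $\Delta_r\ge-\epsilon_r(0)>0$. The fields are thus admissible and realize the phase $S$.

### 3. Proof of Eq. (5)

Symmetry of the dressing gives

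$$\sum_r\int_{I_r}g_r(k)U_{r\alpha}(k,k')\,dk=g_\alpha(k')-g^{\rm dr}_\alpha(k').\tag{B4}$$

With (B1), this yields $\partial_\alpha n_r=Z_{r\alpha}q_\alpha/\pi$. Differentiating $\epsilon_\alpha(B_\alpha)=0$ yields

$$v_\alpha q_\alpha\,dB_\alpha=\sum_sZ_{s\alpha}\,dh_s .$$

So $B\mapsto(h_\alpha)_{\alpha\in S}$ is a local diffeomorphism, and the formula for $\chi_{rs}$ follows. The formula for $\kappa$ follows from $\kappa=\sum_{r,s}rs\chi_{rs}$.

Now evaluate $\sum_r\int_{I_r}2rk\,\xi_r'\,dk$ in two ways. Integration by parts gives $4\sum\alpha B_\alpha q_\alpha-4\pi n$. Equations (B2) and (B4) give $4\sum\alpha B_\alpha q_\alpha-2\sum q_\alpha^2v_\alpha$. This proves the last rule in (5).

### 4. Proof of Theorem 3

By (A4) and (B3), $\det Z$ decreases strictly with $B_\ell$. At $B_\ell=0$, row $\ell$ of $Z$ is a unit vector, and $\det Z$ equals the determinant for $S\setminus\{\ell\}$. For $S=\{1\}$ or $S=\emptyset$ the determinant is $1$. Induction gives $\det Z<1$.

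By (5), $\det(R_{rs})=(\det Z)^2\prod_\alpha\theta_\alpha$. Since $\sum\theta_\alpha=1$, the arithmetic-geometric mean inequality gives (9).

When all $B_\alpha\to0$, Eq. (A1) gives

$$Z\to1,\qquad q_\alpha\to\alpha,\qquad v_\alpha/(2B_\alpha)\to1 .\tag{B5}$$

Taking equal $B_\alpha$ shows that (9) is optimal. ∎

## Appendix C: Pure phases

Let $S=\{r\}$, $f=\xi_r$ and $q=f(B)$, so that $R=q^2$. Inverting $1+K_{rr}$ on the whole line gives

$$f=1+G_r*(1_{|k|>B}f),\qquad \hat G_r=\frac{\hat K_{rr}}{1+\hat K_{rr}}=t\,\frac{\sinh(r-1)\omega}{\sinh r\omega},\qquad \int G_r=1-\frac1r .\tag{C1}$$

Let $p_j$ have transform $\sinh\omega/\sinh j\omega$. Then $p_1=\delta$, and for $j\ge2$,

$$p_j(k)=\frac{1}{2j}\,\frac{\sin(\pi/j)}{\cosh(\pi k/j)+\cos(\pi/j)} .$$

One has $G_1=0$ and $G_{r+1}-G_r=a_1*p_r*p_{r+1}$. This difference is positive, even and strictly decreasing in $|k|$. Hence both $G_r$ and $|G_r'|$ increase with $r$.

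The Neumann series of (C1) converges and has positive terms. It shows that $f$ decreases with $B$ and increases with $r$.

The key identity is

$$R=r+2\int_B^\infty\!\!\int_B^\infty f(k)\,|G_r'(k+k')|\,f(k')\,dk\,dk' .\tag{C2}$$

To prove it, start from $\frac12(r^2-q^2)=\lim_{\Lambda\to\infty}\int_B^\Lambda ff'\,dk$ and insert

$$f'(k)=\int_B^\infty[G_r'(k-k')+G_r'(k+k')]f(k')\,dk' .$$

The term with $G_r'(k+k')$ gives minus the double integral in (C2). The term with $G_r'(k-k')$ vanishes on $[B,\Lambda]^2$ by antisymmetry. Its remainder, from $k<\Lambda<k'$, tends by dominated convergence to

$$r^2\int_0^\infty\!\!\int_0^\infty|G_r'(x+y)|\,dx\,dy=\frac{r^2-r}{2}.$$

This proves (C2).

*Proof of Theorem 1(b).* For $r\ge2$, Eq. (C2) shows that $R$ decreases strictly with $B$ and that

$$0<R-r\le2r^2\int_{2B}^\infty G_r .$$

So $R$ runs from $r^2$ at $B=0$ to $r$ as $B\to\infty$. Appendix B gives $dn/dB=R/\pi$, so $|\gamma|=2/n$ decreases from $\infty$ to $0$. ∎

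*Proof of Theorem 2(b).* Write $R^{(r)}(B)$ for the WR as a function of $B$. By (C2), $R^{(r+1)}(B)>R^{(r)}(B)+1$. Since $dn/dB=R/\pi$, a given density is reached at a smaller $B$ for $r+1$ than for $r$. A smaller $B$ raises $R^{(r+1)}$ further. The limit $\gamma\to0$ shows that the constant is optimal. ∎

Finally, (A1) gives $q\ge r-K_{rr}(0)\,2\pi n/r$, with an error $O(B^3)$. Since $K_{rr}(0)=\lambda_r/2\pi$, this is (11).

## Appendix D: Bounds in mixed phases

For $\alpha<\ell$, the kernel $K_{\alpha\ell}$ has mass $\alpha$. From (A1) and $\xi_\ell\ge1$,

$$0<\xi_\alpha(k)\le\int_{|k'|>B_\ell}K_{\alpha\ell}(k-k')\,dk' .\tag{D1}$$

*Proof of Theorem 1(a).* By (A1) and (A4), $q_\alpha\le\alpha$ and $q_\ell<\ell$. So (6) gives $R<\ell^2$.

By (A4) and (B3), $\sum q_\alpha^2$ decreases strictly with $B_\ell$. Let $B_\ell\to\infty$ with the other $B_\alpha$ fixed. By (D1), $\xi_\alpha\to0$ uniformly on $I_\alpha$ for $\alpha<\ell$. Thus $\xi_\ell$ solves the pure-phase equation with a driving term that tends to $\ell$ uniformly.

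For a bounded driving term $g$, the pure-phase equation reads

$$f=g-G_\ell*g+G_\ell*(1_{|k|>B_\ell}f).$$

Hence $\|f\|_\infty\le2\ell\|g\|_\infty$, uniformly in $B_\ell$. Appendix C therefore gives $q_\ell^2\to\ell$, and monotonicity gives

$$\sum_{\alpha\in S}q_\alpha^2>\ell\tag{D2}$$

at every finite $B_\ell$. The Cauchy-Schwarz inequality in (6) gives $QR\ge\sum q_\alpha^2>\ell$. ∎

*Proof of Theorem 1(c).* The ratio $R$ is continuous on the connected set $(0,\infty)^S$ and lies in $(0,\ell^2)$. It suffices to approach both ends of this interval.

First let all $B_\alpha\to0$, with $B_\ell/B_\alpha\to0$ for $\alpha<\ell$. By (B5), $\theta_\ell\to1$ and $R\to\ell^2$.

Next fix $B_\ell$ and let the other $B_\alpha\to0$. Then $q_\alpha\to\xi_\alpha(0)>0$ and $v_\alpha\le2\alpha B_\alpha/q_\alpha\to0$, while $v_\ell\ge2B_\ell/\ell$. Hence $\theta_\ell\to0$, and

$$\limsup R\le\max_{\alpha\in S,\ \alpha<\ell}\xi_\alpha(0)^2 .$$

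By (D1), the right side is arbitrarily small for large $B_\ell$. ∎

## Appendix E: Gaps that are uniform in the coupling

Let $\ell\ge2$, $B_*=\max_\alpha B_\alpha$ and $O=\{|k|\ge B_*\}$.

### 1. Two estimates

**Lemma 2.** *For $r\le\ell$ and $k\in O$, $\xi_r(k)\ge r/(2\ell^2)$.*

*Proof.* The case $r=\ell$ follows from (A4). For $r<\ell$, Eq. (A2) gives

$$\xi_r\ge\sigma*(1_O\xi_{r-1}+1_O\xi_{r+1}).$$

Start a random walk at $(r,k)$, with $k\ge B_*$. Its level makes steps $\pm1$ with equal probability. Its position makes independent steps with density $2\sigma$. Stop it at the first time $\tau$ at which the level is $0$ or $\ell$.

Iterating the inequality and using $\xi_\ell\ge1$ shows that $\xi_r(k)$ is at least the probability that the walk stops at level $\ell$ and its position never falls below $k$.

By Sparre Andersen's theorem [21], a walk with independent, identically distributed, symmetric continuous steps stays above its starting point for $N$ steps with probability $\binom{2N}{N}4^{-N}\ge1/(2\sqrt N)$. Level $\ell$ is reached with probability $r/\ell$. Since $\mathbb E\tau=r(\ell-r)$, the conditional mean of $\tau$ on this event is at most $\ell^2$. Jensen's inequality gives $\xi_r(k)\ge(r/\ell)/(2\ell)$. ∎

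**Lemma 3.** *For every $\alpha\in S$, $v_\alpha\le8\ell^2B_*$. Moreover $B_*\le\pi n$.*

*Proof.* For $0\le k\le B_*$, monotonicity of $\sigma$ gives $\int_{B_*-k}^{B_*+k}x\sigma\,dx\le B_*\int_{B_*-k}^{B_*+k}\sigma\,dx$. Hence

$$\int_Ok'\sigma(k-k')\,dk'=k\,(\sigma*1_O)(k)+\int_{B_*-k}^{B_*+k}x\sigma(x)\,dx\le2B_*(\sigma*1_O)(k).$$

With (A4), this gives $|\sigma*(1_Oe_r)|\le4rB_*\,\sigma*1_O$ on $[-B_*,B_*]$.

Put $d=\Lambda\xi-e$, with $\Lambda=8\ell^2B_*$. By Lemma 2, $\sigma*(1_Od_r)\ge0$ on $[-B_*,B_*]$ for every $r\le\ell$. By (A4), $d_\ell\ge0$ there too.

For $r<\ell$ we have $d_r=(Pd)_r$, and the contribution from $O$ is nonnegative. So the negative part $D$ of $1_{[-B_*,B_*]}d$ satisfies $D\le PD$. Lemma 1 gives $D=0$, and therefore $v_\alpha\le\Lambda$.

For the second claim, $\sum_sA_{\alpha s}*(1_{I_s}\xi_s)$ is nonnegative and equals $\alpha$ on $I_\alpha$. Integration gives $2\alpha B_\alpha\le2\pi\sum_s\min(\alpha,s)n_s\le2\pi n$. ∎

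### 2. Proof of Theorem 2(a)

In a pure phase, (6) gives $Q=1$.

In a mixed phase, let $\alpha$ be a slowest mode and $\beta$ any other mode, and put $x=v_\alpha/v_\beta\le1$. Measure velocities in units of $v_\alpha$. Then $V\ge1+x$, $\sum q^2/v\le\ell^2V$, and

$$\sum q^2v\ge\sum q^2/v+q_\beta^2(1/x-x).$$

Equation (6) therefore gives

$$Q^2\ge(1+x)^2+\frac{q_\beta^2}{\ell^2}(1+x)\Big(\frac1x-x\Big).\tag{E1}$$

Put $\eta=1/(2\ell^3)$. There are three cases.

1. If $\alpha\ne\ell$, take $\beta=\ell$. Then $q_\beta/\ell\ge\eta$ by (A4).
2. If $\alpha=\ell$ and $B_\ell<B_*$, take $\beta$ with $B_\beta=B_*$. Then $q_\beta/\ell\ge\eta$ by Lemma 2.
3. If $\alpha=\ell$ and $B_\ell=B_*$, then $v_\ell\ge2B_*/\ell$. Lemma 3 gives $x\ge\eta/2$.

If $x\ge\eta/2$, then (E1) gives $Q\ge1+\eta/2$. Otherwise we are in case 1 or 2, and $(1+x)(1-x^2)\ge1$. Then

$$Q^2\ge1+\eta^2/x>1+2\eta\ge(1+\eta/2)^2 .$$

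This proves (8).

For $\ell=2$, one has $\xi_1\ge\sigma*1_O\ge\frac14$ on $O$. So $q_\beta/\ell\ge\frac18$ in cases 1 and 2. Only $\xi_2\ge1$ enters the proof of Lemma 3, which therefore works with $\Lambda=8B_*$. So $x\ge\frac18$ in case 3.

If $x\ge\frac18$, then $Q\ge\frac98$. Otherwise

$$Q^2\ge1+2x+\frac1{64x}\ge1+\frac{\sqrt2}{4}>\Big(\frac98\Big)^2 .$$

This completes the proof. ∎

### 3. Proof of Theorem 2(c)

If $r\notin S$, then $n_r$ vanishes in a neighbourhood of the state, so $\Pi_r=0$. For $r\in S$ we first bound $Z^{-1}$.

Fix $\alpha\in S$. Let $f$ be the dressing of the constant vector with $g_s=(Z^{-1})_{\alpha s}$ for $s\in S$ and $g_s=0$ otherwise. Then $F_\beta=\delta_{\alpha\beta}$, and (B2) gives

$$u:=f'=U_{\cdot\alpha}(\cdot,B_\alpha)-U_{\cdot\alpha}(\cdot,-B_\alpha).$$

Set $B_s=0$ for $s\notin S$, and define

$$x_s=\delta_{s\alpha}+\int_{B_s}^\infty|u_s|\,dk,\qquad x_0=0 .$$

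Since $f_r(\infty)=g_r$, we have $|g_r|\le x_r$ for $r\in S$.

On $k>0$, $|u|\le P|u|+|J|$, where $P$ and the source (A3) are folded. Integrate over $k>0$ and use the masses of the kernels. The integrals over $(0,B_s)$ have a nonnegative net coefficient on the left and can be dropped. This leaves

$$2x_s-x_{s-1}-x_{s+1}\le3\delta_{s\alpha}\quad(s<\ell),\qquad x_\ell-x_{\ell-1}\le3\delta_{\ell\alpha}.$$

The matrix on the left has the positive inverse $\min(r,s)$. Hence $|(Z^{-1})_{\alpha r}|\le3\alpha$.

Apply the Cauchy-Schwarz inequality to $1=\sum_\alpha Z_{r\alpha}(Z^{-1})_{\alpha r}$, and then use (5) and Lemma 3:

$$1\le\pi\chi_{rr}\sum_\alpha v_\alpha\,[(Z^{-1})_{\alpha r}]^2\le\pi\chi_{rr}\cdot8\pi\ell^2n\cdot9\ell^3=36\,\ell^5\,\Pi_r .$$

This proves Theorem 2(c). ∎
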